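\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\def\d{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sL}{\mathsf{L}}

\begin{document}

\title{\textbf{Type N Brane-Worlds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gravitational wave in the bulk of a brane-world can be modelled by a five-dimensional Einstein space of Weyl type N. Coley and Hervik found the stresses that such a bulk induces on the brane, and embedded pp-wave branes in Siklos spacetimes. We determine locally all vacuum branes and all causal perfect fluid branes with a type N bulk, together with their bulks. A vacuum brane is either a type N Einstein spacetime or a Kundt wave whose profile is analytic along the wave fronts, and each of these has a unique type N bulk. A fluid brane must be crossed obliquely by the wave, and cannot be a Friedmann or untilted Bianchi model. Its bulk belongs to one of three explicit families, in which the brane solves a single Monge--Amp\`ere equation. The solutions include tilted Bianchi type I universes. Finally, we show that no $\gamma$-law brane with $0<\gamma\le2$ can be embedded in a Siklos wave.
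\end{abstract}

\section{Introduction}

In Randall--Sundrum cosmology \cite{RS} the field equations on the brane contain the projection $\mathcal{E}_{ab}=C_{acbd}n^cn^d$ of the bulk Weyl tensor, where $n^a$ is the unit normal \cite{SMS}. They therefore close only after an assumption has been made about the bulk. One must then ask whether a solution of the closed equations really has a bulk of the kind assumed.

We take the bulk to be an Einstein space with $\Lambda_5<0$, and use units in which $\Lambda_5=-6$, so that
\begin{equation}\label{riem}
R_{abcd}=-(g_{ac}g_{bd}-g_{ad}g_{bc})+C_{abcd}.
\end{equation}
The brane is $\mathbb{Z}_2$-symmetric, with tension $\lambda>0$, metric $h$, connection $D$ and extrinsic curvature $K(X,Y)=\ip{\nabla_Xn}{Y}$. For a perfect fluid with velocity $u$, density $\rho$ and pressure $p$, the junction condition is
\begin{equation}\label{junction}
K=a\,h+b\,u\otimes u,\qquad a=-\frac{\kappa_5^2}{6}(\lambda+\rho),\qquad b=-\frac{\kappa_5^2}{2}(\rho+p).
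\end{equation}
All of our statements are local. The bulk is smooth up to the brane, and ``type N'' includes the requirement $C_{abcd}\ne0$.

Coley and Hervik \cite{CH} proposed taking the bulk to be of type N, with null direction $\ell$. They showed that $\mathcal{E}_{\mu\nu}$ is then a null fluid if $\ell^an_a=0$, and a pure anisotropic stress in a suitable frame otherwise. They also gave a series that embeds a pp-wave brane in a Siklos spacetime. Both forms of $\mathcal{E}_{\mu\nu}$ were applied to perfect fluid cosmologies (see also \cite{CH2}). These forms are necessary conditions, and they leave open which branes actually occur.

Exact waves travelling along a brane have been constructed from particular ans\"atze \cite{CG,Emp,KS,DPV}. Theorems of Campbell--Magaard type embed analytic spacetimes in Einstein spaces \cite{DR}, but do not control the algebraic type. For anisotropic cosmologies, the homogeneous bulks of \cite{CMMS} admit no perfect fluid brane, while those of \cite{FLSZ} admit one in special cases.

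In this paper we solve the embedding problem for a type N bulk without assuming any symmetry or form of the metric. Theorem \ref{thm:vac} extends the embedding result of \cite{CH} to a necessary and sufficient condition on vacuum branes. Theorem \ref{thm:fluid}, our main result, classifies the causal perfect fluid branes. Theorem \ref{thm:gamma} excludes linear equations of state in a Siklos bulk.

\section{An example of a fluid brane crossed by a wave}
\label{sect:example}

We begin with a solution that displays the features of the general case. The Siklos metric
\begin{equation}\label{siklos}
\d s^2=\frac{1}{z^2}\left(2\,\d w\,\d v+f(w)z^4\d w^2+\d z^2+\d x_1^2+\d x_2^2\right),\qquad f\neq0,
\end{equation}
is an Einstein space of type N with $\ell=\partial_v$. We place the brane at $v=V(w,z)$, so that the rays cross it, and set
\[
P=V_z,\qquad J=2fz^3,\qquad t^2=P^2-fz^4-2V_w>0 .
\]
The unit normal is $n=-\d(v-V)/(zt)$, where the sign of $t$ selects the side occupied by the bulk. The non-zero Christoffel symbols of $z^2g$ are $\Gamma^v_{ww}=f'z^4/2$ and $\Gamma^v_{wz}=-\Gamma^z_{ww}=J$. Hence
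\begin{equation}
z^2h=(\d z+P\,\d w)^2-t^2\d w^2+\d x_1^2+\d x_2^2,\qquad K=-\frac Pt\,h+\frac{M}{zt},
\end{equation}
where the only components of $M$ are
\begin{equation}\label{M}
M_{zz}=V_{zz},\qquad M_{wz}=V_{wz}+J,\qquad M_{ww}=V_{ww}+\tfrac12f'z^4+JP .
\end{equation}
By (\ref{junction}), the brane carries a perfect fluid with $\rho+p\ne0$ exactly when $M$ is a non-zero multiple of the square of a timelike one-form. In that case
\begin{equation}\label{ab}
a=-\frac Pt,\qquad b=-\frac zt\,\mathrm{tr}\,M,
\end{equation}
with the trace taken in $z^2h$.

Now choose $f=f_0/w^2$ and $V=Y(z)/w$. The bulk and the brane are invariant under the boost $w\partial_w-v\partial_v$ and the two translations, so it is enough to work at $w=1$. Writing $E=f_0z^4-2Y$, we have $t^2=P^2-E$, and $\det M=0$ becomes the system
\begin{equation}\label{ode}
P'=-\frac{(P-J)^2}{E-JP},\qquad E'=2(J-P),\qquad J'=\frac{3J}{z}.
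\end{equation}
Then $M=-\vartheta\otimes\vartheta/(E-JP)$, where $\vartheta=(E-JP)\d w+(P-J)\d z$ has squared norm $E-2JP+J^2$. Thus
\[
b=-\frac{z\,(2JP-J^2-E)}{t\,(E-JP)} .
\]
If $0<JP<E<2JP-J^2$, then $\vartheta$ is timelike and the group orbits $z=\text{const}$ are spacelike. The brane is a tilted Bianchi type I universe.

For instance, take the Randall--Sundrum tension $\kappa_5^2\lambda=6$ and the data $(P,E,J)=(5,8,1)$ at $z=15$, with $t=\sqrt{17}$. There $(P',E',J')=(-\frac{16}3,-8,\frac15)$, and
\[
a=b=-\frac{5}{\sqrt{17}},\qquad a'=-\frac{4}{3\sqrt{17}},\qquad b'=-\frac{70}{9\sqrt{17}} .
\]
This gives $\rho\approx0.213\lambda$, $p\approx0.192\lambda$ and $\d p/\d\rho=b'/(3a')-1=17/18$. Near these data the solution of (\ref{ode}) is therefore an exact brane-world containing a barotropic fluid with $0<p<\rho$ and a subluminal speed of sound.

\section{Branes in a general type N bulk}

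We now drop all symmetry assumptions. A type N Weyl tensor has the form
\begin{equation}\label{weyl}
C_{abcd}=\ell_a\ell_c\Omega_{bd}+\ell_b\ell_d\Omega_{ac}-\ell_a\ell_d\Omega_{bc}-\ell_b\ell_c\Omega_{ad},
\end{equation}
where $\Omega\ne0$ is a symmetric trace-free tensor on the three-dimensional screen $\ell^\perp/\ell$. Given a unit timelike vector $u$ tangent to the brane, we extend $\Omega$ by $\Omega(u,\cdot)=0$. We write $\ell(X)=\ip{\ell}{X}$. The optical matrix $L$ is the restriction of $\nabla\ell$ to the screen, and the bulk is called non-expanding, or Kundt, if $L=0$. We use the following consequence of the Bianchi identities (\cite{PPCM}; see \cite[\S3]{OPP} for $\Lambda_5\neq0$).
\begin{quote}
(N) \emph{In a type N Einstein space $\ell$ is geodesic. Wherever $L\ne0$, the tensor $\Omega$ has eigenvalues $(\omega,-\omega,0)$ and the symmetric part of $L$ has eigenvalues $(\theta,\theta,0)$.}
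\end{quote}
For $Z$ tangent to the brane, the vector $Z^*=\ell(Z)n-\ell(n)Z$ is orthogonal to $\ell$. From (\ref{weyl}) we get $\mathcal{E}(X,Y)=\Omega(X^*,Y^*)$, which is the formula of \cite{CH}. The further information that we need comes from the full Codazzi equation,
\begin{equation}\label{codazzi}
(D_XK)(Y,Z)-(D_YK)(X,Z)=\ell(X)\,\Omega(Y,Z^*)-\ell(Y)\,\Omega(X,Z^*),
\end{equation}
whose right-hand side is $C(X,Y,Z,n)$.

\subsection{Non-expanding waves}
\label{sect:kundt}

Type N Einstein spaces with $L=0$ were constructed by Obukhov \cite{Ob}. They were determined completely, and shown to be of Kerr--Schild form, in \cite{OVB}. We rederive this form in a way that allows the gauge to be adapted to a brane.

Enlarge the tangent bundle by an orthogonal vector $\sX$ with $\ip{\sX}{\sX}=-1$, and introduce the standard anti-de Sitter connection
\[
\mathcal{D}_XY=\nabla_XY+\ip XY\sX,\qquad \mathcal{D}_X\sX=X .
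\]
It preserves the inner product, and by (\ref{riem}) its curvature $\mathcal{F}$ is the Weyl tensor. For $W\perp\ell$, eq.~(\ref{weyl}) gives
\[
\mathcal{F}(X,W)=\ell(X)\,\ell\wedge\Omega W,\qquad\text{where}\quad (X\wedge Y)Z=X\ip YZ-Y\ip XZ .
\]
If $L=0$, then $\ell$ is normal to null fronts $w=\text{const}$. Along each front $\mathcal{D}$ is flat and the direction of $\ell$ is parallel.

Choose a curve transverse to the fronts. Transport an orthonormal frame along it, and then over each front. In this frame sections are functions with values in $\mathbb{R}^{2,4}$, and $\mathcal{D}=\d+\mathcal{A}\,\d w$, with $\mathcal{A}=0$ on the curve. We can rescale $\ell$ so that it is a function $\sL(w)$, and we write its one-form as $Q\,\d w$. The curvature equation reads $W(\mathcal{A})=-Q\,\sL\wedge\Omega W$. Hence
\begin{equation}\label{A}
\mathcal{A}=\sL\wedge\sY,\qquad \ip{\sY}{\sL}=0,\qquad W(\sY)\equiv-Q\,\Omega W \pmod{\sL}.
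\end{equation}
Differentiating $\ip{\sL}{\sX}=0$ gives $Q=-\ip{\sL'}{\sX}$. With $\phi=2\ip{\sY}{\sX}$, the metric $g=\ip{\mathcal{D}\sX}{\mathcal{D}\sX}$ is
\begin{equation}\label{ks}
g=\ip{\d\sX}{\d\sX}+Q\phi\,\d w^2 .
\end{equation}
The first term is non-degenerate, and is the metric of the AdS$_5$ quadric.

The rays in one front form a domain in the hyperbolic space $\mathbb{H}^3\subset\sL^\perp/\sL$, with metric $g_{\mathbb H}$. Since $W(\phi)=2\ip{\sY}{W}$, the function $\phi$ descends to this domain, and $2\sY\equiv\mathrm{grad}\,\phi-\phi\sX$. The function $Q$ is linear in $\sX$. Therefore
\begin{equation}\label{hess}
2Q\,\Omega=\phi\,g_{\mathbb H}-\mathrm{Hess}\,\phi,\qquad \mathrm{Hess}\,Q=Q\,g_{\mathbb H}.
\end{equation}
In particular $Q\Omega$ is a Codazzi tensor on $\mathbb{H}^3$; that is, its covariant derivative is totally symmetric. Also $\mathcal{D}\sL=\sL'\d w$ gives, for any normalisation of $\ell$,
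\begin{equation}\label{tau}
\ip{\nabla_X\ell}{W}=\ell(X)\ip{\tau}{W}\quad(W\perp\ell),\qquad \tau=-\mathrm{grad}\ln|Q| .
\end{equation}

Conversely, take a curve of null vectors $\sL(w)$, define $w$ on the quadric by $\ip{\sL(w)}{\sX}=0$ where $Q\ne0$, and let $\phi$ be constant along the rays. Define $\sY$ and $\mathcal{A}$ by the formulae above. The curvature of $\d+\mathcal{A}\,\d w$ annihilates $\sX$, so the connection induced on $\sX^\perp$ is torsion-free and is the Levi-Civita connection of (\ref{ks}). Its curvature is given by (\ref{riem}), (\ref{weyl}) and (\ref{hess}). Thus (\ref{ks}) is Einstein if and only if
\begin{equation}\label{helm}
\Delta_{\mathbb H}\phi=3\phi .
\end{equation}

\subsection{Vacuum branes and the case $\ell^an_a=0$}

Let $K=ah$, with $a\ne0$ constant. The cosmological constant on the brane is $\Lambda=3(a^2-1)$. Putting $X=u$ in (\ref{codazzi}) gives $\Omega(Y,Z^*)=0$ for all tangent $Y$ and $Z$. If $\ell(n)\ne0$, the tangent vectors orthogonal to $\ell$ span a screen and satisfy $Z^*=-\ell(n)Z$, so that $\Omega=0$. Hence
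\begin{equation}
\ell(n)=0,\qquad \Omega(Y,n)=0\quad\text{for all tangent }Y .
\end{equation}
The wave must therefore run along the brane, with $n$ as an eigenvector of $\Omega$. Since $\Omega$ is trace-free, its tangential part is non-zero. By the Gauss equation, $h$ is nowhere of constant curvature, and its curvature determines the direction of $\ell$.

In this subsection only, we make the usual regularity assumption that $L$ either vanishes identically or is non-zero on a dense set. This is automatic for an analytic bulk.

Suppose first that $L\ne0$ on a dense set. By (N) and continuity, $\Omega$ has eigenvalues $(\omega,-\omega,0)$ everywhere. Let $e$ be a unit vector in its kernel. The vectors $X$ with $C(X,\cdot,\cdot,\cdot)=0$ form the distribution $\mathcal{N}=\mathrm{span}(\ell,e)$. For fields $X,Y$ in $\mathcal{N}$, the Bianchi identity
\[
(\nabla_XC)(Z,W,Y,\cdot)+(\nabla_ZC)(W,X,Y,\cdot)+(\nabla_WC)(X,Z,Y,\cdot)=0
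\]
reduces to $C(Z,W,\nabla_XY,\cdot)=0$. So $\mathcal{N}$ is totally geodesic, as is familiar for nullity distributions \cite{CK}.

The eigenvalues of $\Omega$ are distinct, so along the brane $e$ is either tangent or equal to $\pm n$ modulo $\ell$. If it were tangent we would have $a=K(e,e)=-\ip{n}{\nabla_ee}=0$. Hence $n\in\mathcal{N}$, and the normal geodesics remain tangent to $\mathcal{N}$. The Jacobi equation along them is that of AdS$_5$, which gives
\begin{equation}\label{warp}
g=\d y^2+\chi(y)^2h,\qquad \chi=\cosh y+a\sinh y .
\end{equation}
By the Gauss equation $h$ is an Einstein metric of type N. Conversely, (\ref{warp}) is Einstein and of type N for every such $h$, and is Kundt exactly when $h$ is. This is Brinkmann's warped product \cite{Br,OPP}.

Suppose next that $L=0$. The junction condition says that $\sZ=n-a\sX$ is $\mathcal{D}$-parallel along the brane. Choose the initial curve of Section \ref{sect:kundt} inside the brane. Then $\sZ$ has constant components, with $\ip{\sZ}{\sZ}=1-a^2$ and $\ip{\sL}{\sZ}=0$. The brane is the section $\ip{\sX}{\sZ}=a$ of the quadric, whose background metric $\bar h$ has constant curvature $\Lambda/3$. What remains of the junction condition is $\mathcal{A}\sZ=0$, which is $n(\phi)=a\phi$.

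Write $\sX=\chi(y)\sX_0+\sZ\sinh y$, with $\sX_0$ on the brane. Then $w$ is independent of $y$, and $Q=\chi Q_0$. Setting $\phi=\chi\eta$, we obtain
\begin{equation}\label{vacbulk}
g=\d y^2+\chi^2\left(\bar h+Q_0\,\eta(w,x,y)\,\d w^2\right).
\end{equation}
Here $x=(x_1,x_2)$ labels the rays in a front on the brane. These rays form a surface of constant curvature $\Lambda/3$, and we choose $x$ so that its Laplacian $\Delta_2$ has analytic coefficients independent of $w$. Using $\chi'^2-\chi^2=\Lambda/3$, eq.~(\ref{helm}) and the junction condition become
\begin{equation}\label{cauchy}
\chi^{-2}\partial_y\left(\chi^4\partial_y\eta\right)+\left(\Delta_2+\tfrac23\Lambda\right)\eta=0,\qquad \partial_y\eta|_{y=0}=0 .
\end{equation}

The brane metric is $h=\bar h+Q_0\eta_0\,\d w^2$, with $\eta_0=\eta|_{y=0}$. Every totally geodesic null hypersurface of $\bar h$ has a generator of constant direction in $\mathbb{R}^{2,4}$, orthogonal to $\sZ$. So all foliations by such hypersurfaces occur. The metrics $h$, for arbitrary smooth $\eta_0(w,x)$, are therefore the Kundt waves of Ozsv\'ath, Robinson and R\'ozga. They comprise all four-dimensional Kundt spacetimes of type N or O with a cosmological constant and aligned, possibly vanishing, pure radiation \cite{ORR,PP}.

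It remains to decide which profiles $\eta_0$ occur. Call $\eta_0$ \emph{transversally analytic} if it extends locally to a smooth function of real $w$ and complex $x$ that is holomorphic in $x$. For such data the linear Cauchy--Kovalevskaya theorem solves (\ref{cauchy}) on a domain independent of $w$. The solution depends linearly and continuously on the data, so it is smooth in $w$. It is unique among smooth solutions by Holmgren's theorem \cite{Hor}.

Conversely, for fixed $w$, (\ref{cauchy}) is an elliptic Neumann problem with analytic coefficients. By analytic regularity up to the boundary \cite{Mor}, a solution on a half-ball satisfies
\[
|\partial_x^\beta\eta|\le c_0^{|\beta|+1}\beta!\,\sup|\eta|
\]
on a smaller half-ball, with $c_0$ independent of the solution. Applying this to every $\partial_w^j\eta$ shows that $\eta_0$ is transversally analytic.

Finally, $h$ and $a$ determine $\mathcal{D}$ along the brane. Given the initial curve and frame, they therefore determine the data $\sL$ and $\eta_0$, and hence the bulk. We have proved the following.

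\begin{theorem}\label{thm:vac}
Under the regularity assumption above, a spacetime is locally a vacuum brane in a type N bulk if and only if it is one of the following, with $\Lambda=3(a^2-1)$:
\begin{enumerate}
\item a type N Einstein spacetime that is not Kundt;
\item a Kundt wave, nowhere of constant curvature, whose profile is transversally analytic.
\end{enumerate}
The type N bulk is unique near the brane. It is (\ref{warp}) in the first case, and (\ref{vacbulk}) with (\ref{cauchy}) in the second.
\end{theorem}

For $a=-1$ and a pp-wave, the substitution $z=e^y$ recovers the Siklos embedding of \cite{CH}. The analyticity condition, which is not stated there, cannot be dropped. For example, a smooth beam of null fluid with compact cross-section has no such bulk near its edge. The theorem also shows that the null fluid form of $\mathcal{E}_{\mu\nu}$ is not sufficient, since it excludes the Vaidya metric.

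\subsection{Fluid branes and the case $\ell^an_a\neq0$}

Now let $b\ne0$. Choose an orthonormal frame $(u,e_1,e_2,e_3)$ on the brane, and normalise $\ell$, so that
\[
\ell=u+c\,e_1+s\,n,\qquad c^2+s^2=1 .
\]
We let $i,j,k=1,2,3$ and $A,B=2,3$. A dot denotes the derivative along $u$, and a subscript on $a,b,\rho$ or $p$ denotes a frame derivative. Substituting (\ref{junction}) in (\ref{codazzi}) gives
\begin{align}
a_i\delta_{jk}-a_j\delta_{ik}&=\ell(e_i)\,\Omega(e_j,e_k^*)-\ell(e_j)\,\Omega(e_i,e_k^*),\label{c1}\\
\dot a\,\delta_{ij}+b\ip{D_iu}{e_j}&=-\Omega(e_i,e_j^*),\label{c2}\\
a_i-b_i-b\,\dot u_i&=-\Omega(e_i,u^*).\label{c3}
\end{align}

\emph{The wave is oblique.} If $s=0$ on an open set, the geodesics of $\ell$ lie in the brane. Then $0=K(\ell,\ell)=b$, a contradiction. If $c=0$ on an open set, then $e_j^*=-se_j$, and (\ref{c2}) gives
\[
L_{ij}=\ip{D_iu}{e_j}+sa\,\delta_{ij}=\frac sb\,\Omega_{ij}+\Big(sa-\frac{\dot a}{b}\Big)\delta_{ij}\neq0 .
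\]
By (N), $\Omega$ has three distinct eigenvalues. So then does the symmetric matrix $L$, which contradicts (N). Hence $cs\ne0$ on a dense open set, and we work there.

\emph{The polarisation is fixed.} Put $m=e_1^*=cn-se_1$, so that $(m,e_2,e_3)$ is an orthonormal screen. We have $e_A^*=-se_A$, $\Omega(\cdot,e_1)=-s\,\Omega(\cdot,m)$ and $\Omega(\cdot,u^*)=-c\,\Omega(\cdot,m)$. The components $(2,3,A)$, $(1,A,1)$ and $(1,A,B)$ of (\ref{c1}) give in turn $a_A=0$, $\Omega(e_A,m)=0$ and $a_1\delta_{AB}=-cs\,\Omega_{AB}$. Thus
\begin{equation}\label{pol}
\Omega=\Psi\,(e_2\otimes e_2+e_3\otimes e_3-2\,m\otimes m),\qquad a_1=-cs\Psi\ne0 .
\end{equation}
By (\ref{c2}), $\ip{D_iu}{e_j}=\mathrm{diag}(\Theta_1,\Theta_2,\Theta_2)$, with $b(\Theta_2-\Theta_1)=3s\Psi$. The fluid is therefore irrotational and shearing. Using (\ref{junction}) and (\ref{c3}), we find
\begin{equation}\label{grad}
\rho_1=-c(\rho+p)(\Theta_2-\Theta_1),\qquad \rho_A=0,\qquad (\rho+p)\dot u_i=-p_i .
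\end{equation}
In terms of the shear $\sigma_{\mu\nu}$, this implies
\begin{equation}\label{ineq}
0<\rho_i\rho_i=\tfrac32\,c^2(\rho+p)^2\sigma_{\mu\nu}\sigma^{\mu\nu},\qquad 0<c^2<1 .
\end{equation}

\emph{The wave does not expand.} By (\ref{pol}), $\Omega$ has rank three near the brane. So $L=0$ there by (N), and Section \ref{sect:kundt} applies. Every nearby ray meets the brane. The Codazzi tensor in (\ref{hess}) therefore has the form $\psi\,(g_{\mathbb H}-3m\otimes m)$, with $\psi\ne0$, on each front. The components $(A,B,C)$, $(A,m,m)$ and $(m,A,B)$ of its Codazzi equation give
\begin{equation}\label{front}
e_A(\psi)=0,\qquad \nabla^{\mathbb H}_mm=0,\qquad \nabla^{\mathbb H}_Am=\mu\,e_A,\qquad m(\psi)=-3\mu\psi ,
\end{equation}
for some function $\mu$. The surfaces orthogonal to $m$ are umbilical in $\mathbb{H}^3$. On each of them $\mu$ is therefore constant, and the Gaussian curvature is $\mu^2-1$.

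\emph{The brane is symmetric.} Take $W=e_B$ in (\ref{tau}), and let $X$ be $e_A$, $e_1$ and $u$ in turn. This gives
\begin{gather}
\ip{D_Ae_1}{e_B}=\Gamma\delta_{AB},\qquad \Theta_2+c\Gamma+sa=0,\label{Gamma}\\
\ip{D_1e_1}{e_B}=\tau_B,\qquad \dot u_B+c\ip{D_ue_1}{e_B}=-\tau_B .\label{conn}
\end{gather}
Taking $W=m$ and $X=e_A$ gives $e_A(c)=e_A(s)=0$. The vector
\[
\xi=e_1+cu=c\,\ell-s\,m
\]
is tangent both to the brane and to the front. By (\ref{front}) and (\ref{conn}),
\[
0=\ip{\nabla_\xi m}{e_B}=-s\ip{D_\xi e_1}{e_B}=s\,\dot u_B .
\]
Hence $\dot u_B=0$, $b_B=0$ and $\ip{D_ue_1}{e_B}=-\tau_B/c$.

By the Gauss equation and (\ref{pol}), the brane curvature has vanishing $(u,e_1,e_B,u)$ component. Since $[u,e_1]=\dot u_1u-\Theta_1e_1-c^{-1}\tau_Ae_A$, this gives
\[
0=\ip{D_uD_1u-D_1D_uu-D_{[u,e_1]}u}{e_B}=\tau_B\Big(\frac{\Theta_2-\Theta_1}{c}-\dot u_1\Big).
\]
With (\ref{grad}) this becomes
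\begin{equation}\label{resonance}
\tau_B\left(p_1-c^{-2}\rho_1\right)=0 .
\end{equation}
The wave fronts sweep through the fluid at speed $1/|c|>1$, and the second factor vanishes only if sound travels at that same speed. We call the fluid \emph{causal} if
\begin{equation}\label{causal}
p_i\rho_i\le\rho_i\rho_i ,
\end{equation}
which holds for every barotropic fluid with $\d p/\d\rho\le1$. From now on we assume (\ref{causal}), so that $\tau_B=0$.

The distribution $\mathrm{span}(u,e_1)$ is now totally geodesic in the brane. Its orthogonal complement is integrable, with umbilical leaves whose mean curvature vector is $\Theta_2u-\Gamma e_1$. From the definition of $m$ we have $\mu=ca-s\Gamma$. Together with (\ref{Gamma}), this shows that $\Gamma$ and $\Theta_2$ are constant on each leaf. Since $\ip{D_Au}{e_1}=0$, the mean curvature vector is parallel in the normal bundle. These properties characterise a local warped product \cite{Hi}, so
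\begin{equation}\label{lrs}
h=h_2+R^2\d\Sigma_\epsilon^2,\qquad \epsilon/R^2=\mu^2-1 .
\end{equation}
Here $\d\Sigma_\epsilon^2$ has constant curvature $\epsilon\in\{1,0,-1\}$, while $u(\ln R)=\Theta_2$ and $e_1(\ln R)=\Gamma$. The quantities $u,e_1,c,s,a$ and $b$ are all defined on the two-dimensional base.

\subsection{Exact solutions for the fluid branes}

We next reconstruct the bulk by following the rays away from the brane, with affine parameter $\bar v$. Because $C_{abcd}\ell^d=0$, the Jacobi field that starts from a tangent vector $X$ is
\[
X+\bar v\,\nabla_X\ell-\tfrac12\bar v^2\ell(X)\,\ell
\]
in a parallel frame. Hence $g(\partial_{\bar v},\partial_{\bar v})=0$, $g(\partial_{\bar v},X)=\ell(X)$ and
\begin{equation}\label{ray}
g(X,X)=h(X,X)+2\bar v\ip{\nabla_X\ell}{X}+\bar v^2\left(\ip{\nabla_X\ell}{\nabla_X\ell}-\ell(X)^2\right),
\end{equation}
with all coefficients evaluated on the brane. This formula holds for any matter content, provided that $\ell(n)\ne0$.

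To apply it, note that $Q$ is constant on the leaves. The second of eqs.~(\ref{hess}) then gives $\mu\,m(Q)=Q$, so that
\begin{equation}\label{taumu}
\mu\ne0,\qquad \tau=-m/\mu .
\end{equation}
Define $r$ and $S=\d R/\d r$ by
\begin{equation}\label{RS}
(R,S)=(\sinh r,\cosh r),\quad(e^r,e^r),\quad(\cosh r,\sinh r)\qquad\text{for }\epsilon=1,0,-1 .
\end{equation}
Then $\mu^2=S^2/R^2$ by (\ref{lrs}), and $\xi(\ln R)=\Gamma+c\Theta_2=-s\mu$. It follows that
\[
\xi(r)^2=s^2=\ip\xi\xi,\qquad \xi(\ln S)=-s/\mu=-\ip{\tau}{\xi},\qquad \xi(\ln|\psi|)=3s\mu .
\]
On the base, $\xi$ spans the kernel of $\d w$. Thus $(w,r)$ are coordinates there, and $h_2-\d r^2$ is divisible by $\d w$. On each front, $Q\propto S$ and $\psi\propto R^{-3}$.

Let a hat denote the pull-back of a one-form to the brane, and rescale $\ell$ so that $\hat\ell=S^2\d w$. By (\ref{tau}), $\nabla_X\ell=\alpha(X)\ell+\ell(X)\tau$ for a one-form $\alpha$ on the base. Then $\d\hat\ell=(\alpha-\hat\tau)\wedge\hat\ell$. Modulo $\d w$ we therefore have $\alpha-\hat\tau\equiv2\,\d\ln S$ and $\hat\tau\equiv-\d\ln S$, so $\alpha+\hat\tau\equiv0$. Also $\ip\tau\tau-1=-\epsilon/S^2$. After absorbing the $\d w\,\d r$ term by a shift $v=\bar v+V(w,r)$, eq.~(\ref{ray}) becomes
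\[
g=\d r^2+R^2\d\Sigma_\epsilon^2+S^2\left(2\,\d w\,\d v+\mathcal{H}\,\d w^2\right),
\]
where $\mathcal{H}(w,v,r)+\epsilon v^2$ is affine in $v$.

In this warped product the $(w,A,w,A)$ component of the curvature is $-(\mathrm{Hess}\,R)_{ww}/R$, where $(\mathrm{Hess}\,R)_{ww}=\frac12S\,\partial_r(S^2\mathcal{H})$. By (\ref{riem}) and (\ref{weyl}), the same component is $-S^2\mathcal{H}+Q\psi$. Hence $\partial_r\mathcal{H}=-2RQ\psi/S^3$, which is a function of $w$ divided by $R^2S^2$. Integration leaves terms $\alpha_1(w)v+\alpha_0(w)$ in $\mathcal{H}$. The second is removed by a shift $v\to v+v_0(w)$, and the first by $w=w(\tilde w)$, $v=\tilde v/w'$. We arrive at
\begin{equation}\label{bulk}
g=\d r^2+R^2\d\Sigma_\epsilon^2+S^2\left[2\,\d w\,\d v+\left(f(w)G(r)-\epsilon v^2\right)\d w^2\right],
\end{equation}
where $f\ne0$, and $G=\coth2r$ for $\epsilon=\pm1$, while $G=e^{-4r}$ for $\epsilon=0$.

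Conversely, (\ref{bulk}) is AdS$_5$ when $f=0$. In general it has the form (\ref{ks}) with $Q\propto S$ and $\phi\propto fSG$, and (\ref{helm}) holds because $(R^2S^2G')'=0$. So it is Einstein and of type N for every $f\ne0$. These metrics lie in the families of \cite{Ob,OVB}. What we have shown is that a causal fluid brane forces them.

Finally, consider any timelike hypersurface $v=V(w,r)$ in (\ref{bulk}). The metric $R^{-2}g$ is the direct product of a three-metric and $\d\Sigma^2_\epsilon$. Hence
\begin{equation}\label{Ktilde}
K=n(\ln R)\,h+R\,\tilde K,
\end{equation}
where $\tilde K$ is the extrinsic curvature of the surface $v=V$ in that three-metric. This has the form (\ref{junction}) with $b\neq0$ exactly when $\tilde K$ has rank one and a spacelike kernel. This completes the classification.

\begin{theorem}\label{thm:fluid}
Let a perfect fluid brane with $\rho+p\ne0$ have a type N bulk. Near each point of a dense open subset of the brane, the following hold.
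\begin{enumerate}
\item The wave is non-expanding, crosses the brane obliquely, and has the polarisation (\ref{pol}). The fluid is irrotational and satisfies (\ref{ineq}).
\item If the fluid is causal, the brane has spherical, plane or hyperbolic symmetry. The bulk is (\ref{bulk}), and the brane is a timelike hypersurface $v=V(w,r)$ on which $\tilde K$ has rank one and a spacelike kernel.
\end{enumerate}
Conversely, every such hypersurface of (\ref{bulk}) is a perfect fluid brane, with $\rho$ and $p$ given by (\ref{junction}) and (\ref{Ktilde}).
\end{theorem}

Up to a non-zero factor, $\tilde K$ is the matrix of second derivatives of $V$ plus terms of lower order. So $\det\tilde K=0$ is a Monge--Amp\`ere equation, which can be solved for $V_{rr}$ wherever $\tilde K_{ww}\ne0$. The remaining conditions are open, and the kernel is spacelike when $\tilde K_{wr}/\tilde K_{ww}$ is small. For analytic $f$, the Cauchy--Kovalevskaya theorem thus gives perfect fluid branes depending on two free analytic functions of one variable, for each $\epsilon$. The case $\epsilon=0$, with $z=e^{-r}$, is the setting of Section \ref{sect:example}.

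\section{The effect of a linear equation of state}

In the solutions above, the geometry determines $\rho$ and $p$. We now ask whether a Siklos wave can support a brane with $\rho>0$ and $p=(\gamma-1)\rho$, where $0<\gamma\le2$.

Suppose that it can. The fluid is causal, so Theorem \ref{thm:fluid} applies. Every Siklos metric has $Q\propto1/z$, and hence $\ip\tau\tau=1$. By (\ref{lrs}) and (\ref{taumu}) this forces $\epsilon=0$, and we may use the formulae of Section \ref{sect:example}.

In the brane coordinates $(w,z)$, the vectors $T_1=\partial_z$ and $T_0=(\partial_w-P\partial_z)/t$ are orthonormal for $z^2h$. Eq.~(\ref{M}) can be written as
\[
M(T_0,\cdot)=-\d t,\qquad M(T_1,\cdot)=\d P+J\,\d w .
\]
Now $M\propto u\otimes u$, $T_1\propto e_1+cu$ and $T_0\propto u+ce_1$. So $\d t$ is a non-zero multiple of $u$, and $\d P+J\,\d w=c\,\d t$ for a suitable orientation of $e_1$. We can therefore use $(t,w)$ as coordinates. Then $\partial_t=z_tT_1$ and $\partial_w=tT_0+(z_w+P)T_1$, while the symmetry of $M$ gives $\d t(T_1)=-c\,\d t(T_0)$. Together with (\ref{ab}), this yields
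\begin{equation}\label{hodo}
P_t=c,\qquad P_w=-2fz^3,\qquad z_w=\Phi:=\frac tc-P,\qquad b=\frac{s^2z}{t\,c\,z_t}.
\end{equation}
The first two equations give $3z_t/z=c_w/P_w$. Put $\nu=\kappa_5^2\lambda/6$ and $\zeta=\kappa_5^2\rho/6$, so that $P/t=\nu+\zeta$ and $b=-3\gamma\zeta$. The last equation of (\ref{hodo}) becomes $s_w/s=\zeta_w/(\gamma\zeta)$, and so
\begin{equation}\label{integral}
c^2=1-F(t)\,\zeta^{k},\qquad \zeta=\frac Pt-\nu,\qquad k=\frac2\gamma\ge1,
\end{equation}
for some function $F>0$.

Since $P_w\ne0$, we may change coordinates once more, to $(t,P)$. The derivative at fixed $w$ is then $\mathcal{T}=\partial_t+c\,\partial_P$, and $\mathcal{T}\ln z=c_P/3$. Hence $\Xi=\partial_P\ln z$ satisfies
\begin{equation}\label{transport}
\mathcal{T}\Xi+c_P\Xi=\tfrac13c_{PP}.
\end{equation}
The third equation of (\ref{hodo}) reads $-2fz^4\Xi=\Phi$. Applying $\mathcal{T}$, which annihilates $f$, and using (\ref{transport}), we obtain
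\begin{equation}\label{Xi}
\Xi\,(3\mathcal{T}\Phi-\Phi c_P)=\Phi c_{PP},\qquad \mathcal{T}\Phi=\frac1c-c-\frac{t\,\mathcal{T}c}{c^2}.
\end{equation}

The expansions below show that the coefficient of $\Xi$ does not vanish identically in $P$. We may thus solve (\ref{Xi}) for $\Xi$ and substitute in (\ref{transport}). At fixed $t$ the result is a rational relation between $\zeta$, $\zeta^k$ and $c$, with constant coefficients built from $t,F,F'$ and $F''$. It holds on an interval of $\zeta$. By analytic continuation it holds on both branches of the square root in (\ref{integral}), including unphysical values of $\zeta$. We test it at $\zeta=0$ and $\zeta=\infty$, where the expansions converge and can be differentiated term by term.

If $k>1$, let $\zeta\to0$ on the branch $c\to-1$. Then
\[
\mathcal{T}\zeta\to-\frac{1+\nu}{t},\qquad \Phi\to-t(1+\nu),\qquad \mathcal{T}\Phi\sim-\Phi c_P,\qquad \frac{c_{PP}}{c_P}\sim\frac{k-1}{t\zeta}.
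\]
Eq.~(\ref{Xi}) gives
\[
\Xi\sim-\frac{k-1}{4t\zeta},\qquad \mathcal{T}\Xi\sim-\frac{(k-1)(1+\nu)}{4t^2\zeta^2}.
\]
The other two terms of (\ref{transport}) are only $O(\zeta^{k-2})$, which is a contradiction.

If $k=1$, let $\zeta\to\infty$, so that $c$ grows like $P^{1/2}$. With relative errors $O(1/P)$,
\[
c_P\sim\frac{c}{2P},\qquad c_{PP}\sim-\frac{c}{4P^2},\qquad \Phi\sim-P,\qquad \mathcal{T}\Phi\sim-c .
\]
Thus $\Xi=-1/(10P)+O(P^{-2})$. The left side of (\ref{transport}) is asymptotic to $c/(20P^2)$ and the right side to $-c/(12P^2)$, which is again a contradiction.

\begin{theorem}\label{thm:gamma}
A brane with $\lambda>0$, $\rho>0$ and $p=(\gamma-1)\rho$, where $0<\gamma\le2$, cannot be embedded, even locally, in an Einstein Siklos spacetime with non-zero Weyl tensor.
\end{theorem}

This covers dust, radiation and stiff matter. The example of Section \ref{sect:example} shows that the conclusion does not extend to all causal barotropic fluids.

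\section{Discussion}

The matter on the brane decides between the two cases found in \cite{CH}. A vacuum brane requires $\ell^an_a=0$. A perfect fluid with $\rho+p\neq0$ requires $\ell^an_a\ne0$ on a dense set, where the non-local stress is
\[
\mathcal{E}=\Psi\left[s^2(e_2\otimes e_2+e_3\otimes e_3)-2\,\xi\otimes\xi\right].
\]
By (\ref{ineq}), no such brane with a spatially uniform density, or with vanishing shear, has a type N bulk, whatever its equation of state. This excludes the Friedmann models and all untilted spatially homogeneous models, among them the oscillating Bianchi branes of \cite{CH}. The models of \cite{CH,CH2} that combine a perfect fluid with a null fluid $\mathcal{E}_{\mu\nu}$ are excluded too. They remain solutions of the equations on the brane, and our results do not rule out type N as an approximation. An exact bulk for them must, however, be of another algebraic type.

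It was suggested in \cite{CH} that the type N condition could take the place of initial data in the bulk. Theorem \ref{thm:vac} and eq.~(\ref{ray}) confirm that it determines the bulk from data on the brane, and Theorems \ref{thm:fluid} and \ref{thm:gamma} show how strongly it restricts those data.

We have not decided whether a $\gamma$-law fluid is possible in the bulks (\ref{bulk}) with $\epsilon=\pm1$, or whether the superluminal branch of (\ref{resonance}) contains branes without symmetry. Global regularity is also a separate question, since waves of this kind are typically singular deep in the bulk \cite{CG}.

\end{document}
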